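# Multiple bremsstrahlung in Z decay without the Born-level couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Programs such as PHOTOS add photons to $Z$ decays that another generator has already produced. To make PHOTOS exact at first order, Golonka and Wąs needed the effective Born-level couplings and the directions of the beams. We show that, for a boson produced in the annihilation of two light fermions, the couplings are not needed at any order. An explicit random rotation, built from the Born event and the beam axis, turns an unpolarized radiative decay into a correctly oriented one, with no weights and no rejection. The result is exact for all observables through order $\alpha^2$, and at tree level for any number of photons. It is exact to all orders for observables symmetric under reflection in a plane containing the beams.

We also treat the case in which the beam axis is unknown and the polarization is arbitrary. Here the second-order error of a simpler rotation is free of soft and collinear singularities. For massless leptons it is below $0.22\,(\alpha/\pi)^2\simeq1.2\times10^{-6}$ of the total rate, for every event selection. All results are analytical.

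## 1. Introduction

Simulations for precision measurements are built from separate programs. One generates the production of a resonance and its lowest-order decay. Another adds the bremsstrahlung. The less the second program needs to know about the first, the easier it is to use and to validate.

PHOTOS [1] is the standard example. Golonka and Wąs [2] wrote down the weight that makes it exact at first order for $Z$ decay. The weight depends on the effective $Z/\gamma^*$ couplings and on the beam directions, so they left it optional. Omitting it changes predictions by about $0.1\%$ of the total rate. Later versions take the required information on production from the event record [3].

At first order this information can be avoided. The matrix element is a sum of two Born distributions [4], and Kleiss [5] used this to orient a three-body decay from the Born direction alone. He also showed that the technique fails at second order [6].

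Existing methods go further in other ways. Sherpa includes second-order decay matrix elements, summed over the boson polarization [7]. Amplitude-level generators [8,9] keep the spin correlations, but generate the production themselves. The converse problem, of assigning Born-like angles to a radiative event, is studied in [10,11]. We know of no coupling-independent algorithm that is exact beyond first order, and of no bound on the second-order defect when the beams are unknown.

This paper supplies both. We use the canonical form and concurrence of a spin-1 state [12], and the idea of mixtures of coherent states [13]. The main construction is an explicit instance of Blackwell's comparison of statistical experiments [14]. The Born decay turns out to be at least as informative about the sign of the boson helicity as any radiative decay.

Section 2 fixes the notation, and Section 3 reduces the problem to the choice of a rotation. Section 4 gives the algorithm that uses no beam information. Section 5 contains the main result, the exact algorithm for any number of photons. Section 6 bounds the second-order error of the algorithm of Section 4. Section 7 is a summary.

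## 2. Phase space and matrix element

We work in the rest frame of the boson, whose momentum is $Q$, with $Q^2=s$. As in [2], initial–final interference and terms suppressed by powers of $m_\ell^2/s$ are neglected. We consider photonic corrections to the lepton line. The two chiralities of the decay vertex then do not interfere.

Let $\Phi$ be a final state with any number of photons, $d\mu$ the phase-space measure, and $h$ the set of final helicities. The amplitude for a boson of polarization $\epsilon$ is $\epsilon\cdot J$. The current $J_{L,R}(\Phi,h)\in\mathbb C^3$ includes the virtual corrections and contains no electroweak coupling. Soft and collinear singularities may be regulated in any rotationally invariant way. We normalize $\sum_h\int|J_L|^2d\mu=1$.

The exact distribution of events is

$$
d\sigma=3\sum_h\left(J_L^\dagger\rho_LJ_L+J_R^\dagger\rho_RJ_R\right)d\mu ,\qquad \mathrm{Tr}\,\rho_L+\mathrm{Tr}\,\rho_R=1 .\tag{1}
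$$

The non-negative Hermitian matrices $\rho_{L,R}$ contain the production process, the couplings and the $Z$–$\gamma$ interference. They are unknown to the algorithm.

We call them *transverse* if they are mixtures of the helicity states $\pm1$ along an axis $\hat z$. This holds for the annihilation of two light fermions along $\hat z$, with arbitrary vector and axial couplings and longitudinal polarizations. It covers the Born distributions that enter the weight of [2].

Put $J=J_L$ and $\rho=\rho_L+\rho_R^*$, and define

$$
d\sigma_\rho=3\sum_hJ^\dagger\rho J\,d\mu .\tag{2}
$$

This is the distribution we shall generate. It is related to (1) as follows.

**(i) $d\sigma=d\sigma_\rho$ at tree level for any number of photons, and for all terms through order $\alpha^2$.** At tree level, reversing all helicities conjugates the current, up to a phase. Thus $J_R=J_L^*$, which gives (2). The non-radiative current is proportional to the Born current at every order. The absorptive part of the massless one-loop single-photon current is proportional to the tree current, and drops out of their interference [15,16].

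**(ii) For transverse $\rho_{L,R}$, the two distributions agree to all orders on mirror-symmetric observables.** By this we mean observables invariant under a reflection $\mathcal M$ in a plane containing $\hat z$. Parity gives $J_R(\mathcal M\Phi)=\mathcal MJ_L(\Phi)$, up to a phase and a reversal of helicities. For a transverse matrix, $\mathcal M\rho_R\mathcal M=\rho_R^*$. The second term of (1) is therefore the mirror image of the term that replaces it in (2).

Invariant masses, transverse momenta, rapidities and the forward–backward asymmetry are all mirror-symmetric. No coupling-independent algorithm can reproduce a non-zero mirror-odd part. Indeed, the transverse choices $(\rho_L,\rho_R)=(\rho,0)$ and $(0,\rho^*)$ give identical Born samples and mirror-image radiative samples.

Finally, choose the phase of $J$ so that $J\cdot J\ge0$, where the product involves no conjugation. Its real and imaginary parts are then orthogonal, so

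$$
J=|J|\,(a\,e_1+ib\,e_2),\qquad a\ge b\ge0,\qquad a^2+b^2=1 ,\tag{3}
$$

with orthonormal real vectors $e_1,e_2$. Define

$$
e_3=e_1\times e_2,\qquad C=a^2-b^2=\frac{|J\cdot J|}{|J|^2},\qquad v=2ab=\sqrt{1-C^2}.\tag{4}
$$

When the frame is not unique, any choice may be used. For the Born current, $C=0$ and $e_3$ is the direction of the $\ell^-$.

## 3. Method used to orient the events

Both algorithms have three steps.

1. Read the direction $\mathbf m$ of the $\ell^-$ from the Born event.
2. Independently generate an unpolarized decay $(\Phi,h)$ with probability $|J|^2d\mu$, and compute (3) and (4).
3. Rotate this decay rigidly, and substitute it for the Born decay.

Step 2 depends only on $s$, $\alpha$ and the lepton mass. We take its generator and its currents as given. Step 3 leaves all multiplicities and all invariant masses of the decay products unchanged.

Under a rotation $R$ of the final state, $J$ goes into $RJ$ up to a phase. Let $\rho_{ij}$ be the components of $\rho$ in the rotated frame $Re_i$. Suppose that, for each $(\Phi,h)$, the rotation has the density

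$$
p(R)=\frac{3\,(RJ)^\dagger\rho\,(RJ)}{|J|^2}
=\frac32\left[\rho_{11}+\rho_{22}+C(\rho_{11}-\rho_{22})-2v\,\mathrm{Im}\,\rho_{12}\right]\tag{5}
$$

with respect to the normalized invariant measure $dR$. Then the output is exactly (2). To see this, note that any observable $O$ has mean

$$
\sum_h\int d\mu\,|J|^2\int dR\;p(R)\,O(R\Phi)=\int O\,d\sigma_\rho ,
$$

because $d\mu$ is invariant under rotations.

We must therefore sample (5) without knowing $\rho$. All we have is one direction $\mathbf m$, distributed according to the case $C=0$ of (5):

$$
p_B(e_3)=\frac32\left[\rho_{11}+\rho_{22}-2\,\mathrm{Im}\,\rho_{12}\right].\tag{6}
$$

This expression depends on the frame only through $e_3$.

## 4. Algorithm without the beam axis and results at first order

**Algorithm A.** Rotate the decay so that $e_3=\pm\mathbf m$, with probabilities $(1\pm v)/2$. Choose the angle about $\mathbf m$ uniformly.

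Reversing $e_3$ changes the sign of $\mathrm{Im}\,\rho_{12}$ in (6). The density $p_A$ produced by the algorithm therefore satisfies

$$
p-p_A=\tfrac32\,C\,(\rho_{11}-\rho_{22}).\tag{7}
$$

Let $\delta$ be the mean of $C$ in the unpolarized sample:

$$
\delta=\sum_h\int|J\cdot J|\,d\mu .\tag{8}
$$

**Result 1.** *For every $\rho$, the probability of any set of events under Algorithm A differs from its value under $d\sigma_\rho$ by at most $\delta/\pi$.*

*Proof.* The difference (7) integrates to zero. Its integral over any set of rotations is thus at most half the integral of its modulus. Only $\mathrm{Re}\,\rho$ enters, and this matrix is a convex combination of projectors on real unit vectors $n$. The average of $|n_1^2-n_2^2|$ over the sphere is $4/(3\pi)$. The error at fixed $(\Phi,h)$ is therefore at most

$$
\frac12\cdot\frac32\,C\cdot\frac4{3\pi}=\frac C\pi .
$$

Averaging over $(\Phi,h)$ completes the proof. ∎

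We use the spinor conventions of [16], label $\ell^-,\ell^+$ as $1,2$, and label the photons $3,4,\dots$. The Fierz identity reads

$$
\langle i|\gamma^\mu|j]\,\langle k|\gamma_\mu|l]=2\langle ik\rangle[lj].\tag{9}
$$

Suppose that all photons have positive helicity, and take $p_1$ as their reference momentum. A tree diagram then vanishes unless the boson vertex is next to $\langle1|$. Hence $J^\mu=\langle1|\gamma^\mu|\chi]$ for some spinor $\chi$, and (9) gives $J\cdot J=0$. The same argument, with reference momentum $p_2$, applies when all helicities are negative.

In particular $C=0$ for one photon at tree level, so Algorithm A is exact at first order. The axis $e_3$ then points along the $\ell^-$ or opposite to the $\ell^+$, with probabilities proportional to their squared energies. This special case is the prescription of Kleiss [5].

## 5. Algorithm for multiple-photon generation

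Now let $\rho$ be transverse, and let its axis $\hat z$ be known. The only unknown is the difference $P\in[-1,1]$ between the fractions of helicity $-1$ and $+1$ in $\rho$. All dependence on the couplings is in $P$.

Write $n_i=\hat z\cdot Re_i$, and let $\varphi$ be the azimuth of $(n_1,n_2)$. For $\epsilon=(\hat x\pm i\hat y)/\sqrt2$, equation (3) gives

$$
\frac{|\epsilon\cdot RJ|^2}{|J|^2}=\tfrac12\left(1-a^2n_1^2-b^2n_2^2\mp v\,n_3\right).
$$

The required distribution (5) becomes

$$
\frac38\left[1+n_3^2-C(1-n_3^2)\cos2\varphi+2Pv\,n_3\right]dn_3\,\frac{d\varphi}{2\pi},\tag{10}
$$

together with an independent uniform angle about $\hat z$. The Born variable $c=\mathbf m\cdot\hat z$ has density

$$
\tfrac38\left(1+c^2+2Pc\right).\tag{11}
$$

Our task is to transform (11) into (10) without using $P$.

Define

$$
F(u)=u+\frac{u^3}3,\qquad \xi(u)=\frac{2u}{1+u^2}.
$$

For $0<\beta\le1$ and $0\le u\le1$, define also

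$$
w(u)=\frac{\beta^3}{1+\beta^2}\left[1+\frac1{\max(u,\beta)^4}\right],\qquad W(u)=\int_0^uw(u')(1+u'^2)\,du' .\tag{12}
$$

Explicitly,

$$
W(u)=\begin{cases}
\dfrac{1+\beta^4}{\beta(1+\beta^2)}\,F(u), & u\le\beta,\\[3mm]
\dfrac43-\dfrac{\beta^3}{1+\beta^2}\left(2d+\dfrac{d^3}3\right),\quad d=\dfrac1u-u, & u\ge\beta .
\end{cases}\tag{13}
$$

The function $W$ increases from $0$ to $4/3=F(1)$. Inverting it requires the solution of one cubic equation.

**Algorithm B.**

1. Draw $\varphi_0$ uniformly in $[0,2\pi)$. Set $\kappa=C|\cos2\varphi_0|$ and $\beta=\sqrt{(1-\kappa)/(1+\kappa)}$.
2. Solve $W(u)=F(|c|)$ for $u$.
3. With probability $1/[1+\max(u,\beta)^{-4}]$, set $(\sigma,t)=(+,\beta u)$. Otherwise set $(\sigma,t)=(-,u/\beta)$ if $u<\beta$, and $(\sigma,t)=(+,\beta/u)$ if $u\ge\beta$.
4. Let $\varphi$ be whichever of $\varphi_0$ and $\varphi_0+\pi/2$ gives $\cos2\varphi$ the sign $\sigma$.
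5. Set $|n_3|=t$. Give $n_3$ the sign of $c$ with probability $(1+\eta)/2$, and the opposite sign otherwise, where
$$
\eta=\frac{v}{\sqrt{1-\kappa^2}}\;\frac{\xi(u)}{\xi(|c|)} .\tag{14}
$$
6. Rotate the decay so that $\hat z$ has the coordinates $(n_3,\varphi)$ in the frame $e_i$, and $e_3$ has the same azimuth about $\hat z$ as $\mathbf m$.

The cases $\kappa=1$ and $c=0$ have probability zero.

**Result 2.** *For every transverse $\rho$, Algorithm B generates $d\sigma_\rho$ exactly, for any number of photons and with virtual corrections of any order. It uses no couplings, introduces no weights and rejects no events.*

By Section 2, it therefore reproduces all mirror-symmetric observables to all orders. It reproduces all observables at tree level and through order $\alpha^2$.

*Proof.* We first check that (14) defines a probability. The function $w$ is non-increasing. The ratio $W(u)/F(u)$ is a weighted mean of $w$ over $[0,u]$, so it too is non-increasing. It equals one at $u=1$, and hence $W(u)\ge F(u)$. Step 2 then gives $u\le|c|$. Since $\xi$ increases on $[0,1]$ and $\kappa\le C$, both factors in (14) lie between 0 and 1.

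Next we rewrite the target distribution. The angles $\varphi_0$ and $\varphi_0+\pi/2$ have the same $\kappa$ and opposite signs of $\cos2\varphi$. Thus (10) is obtained by drawing $\varphi_0$ uniformly, drawing $(\sigma,n_3)$ with density

$$
\tfrac3{16}\left[(1-\sigma\kappa)+(1+\sigma\kappa)n_3^2+2Pv\,n_3\right],
$$

and applying step 4. Equivalently, the pair $(\sigma,t)$, with $t=|n_3|$, must have density

$$
\tfrac38\left[(1-\sigma\kappa)+(1+\sigma\kappa)t^2\right],\tag{15}
$$

and the sign of $n_3$ must have conditional mean

$$
\frac{2Pv\,t}{(1-\sigma\kappa)+(1+\sigma\kappa)t^2}.\tag{16}
$$

Divide the range of $(\sigma,t)$ into three parts, and change variables as in the table. We use $1+\kappa=2/(1+\beta^2)$ and $1-\kappa=2\beta^2/(1+\beta^2)$.

| $\sigma$ | range of $t$ | substitution | range of $u$ | factor |
|---|---|---|---|---|
| $+$ | $(0,\beta)$ | $t=\beta u$ | $(0,1)$ | $1$ |
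| $-$ | $(0,1)$ | $t=u/\beta$ | $(0,\beta)$ | $\beta^{-4}$ |
| $+$ | $(\beta,1)$ | $t=\beta/u$ | $(\beta,1)$ | $u^{-4}$ |

In each row, the measure (15) becomes

$$
\frac34\,\frac{\beta^3}{1+\beta^2}\,(1+u^2)\,du
$$

multiplied by the factor in the last column. In all three rows, (16) becomes

$$
\frac{Pv\,\xi(u)}{\sqrt{1-\kappa^2}}.\tag{17}
$$

Adding the rows, we see that $u$ must have the cumulative distribution $\frac34W(u)$. At fixed $u$, the row must be chosen in proportion to its factor.

By (11), $|c|$ has the cumulative distribution $\frac34F(|c|)$, whatever the value of $P$. Step 2 therefore gives $u$ the required distribution, and step 3 chooses the row correctly. This establishes (15).

Again by (11), the sign of $c$ has mean $P\xi(|c|)$ at fixed $|c|$. Steps 1–4 do not use this sign. After step 5, the sign of $n_3$ has conditional mean $\eta P\xi(|c|)$, which is (17).

Finally, the azimuth of $\mathbf m$ is uniform and independent of $c$, so it supplies the remaining angle. The rotation thus has the density (5), and Section 3 gives the result. ∎

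For $C=0$ we have $\beta=\eta=1$ and $u=t=|c|$, so Algorithm B coincides with Algorithm A. It therefore remains exact at first order even if $\rho$ is not transverse or the axis is wrong.

The proof does not require knowing which beam carries the fermion. It also uses no property of the radiative current except covariance under rotations. It applies equally to a transverse $W$ decaying to light leptons. There only one chirality occurs, and the restriction to mirror-symmetric observables disappears.

## 6. Results at second order without the beam axis

If the production is unknown, the accuracy is controlled by $\delta$ through Result 1. A generic second-order term could contain $\ln^2(s/m_\ell^2)$, which for muons would bring it to about $10^{-3}$. We show that the integrals defining $\delta$ need no regulator.

**Result 3.** *For massless amplitudes, the expansion of $\delta$ starts at order $\alpha^2$, with the term $\delta_2(\alpha/\pi)^2$. The coefficient is finite without soft or collinear cuts, and*

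$$
0.22<\frac{\pi^2}{24}-\frac3{16}\le\delta_2\le\frac18+\frac{\pi^4}{96}-\frac{3\pi^2}{64}<0.68 .\tag{18}
$$

*The error of Algorithm A through order $\alpha^2$ is therefore below $0.22\,(\alpha/\pi)^2$, for every $\rho$ and every event selection.*

By Section 4, only two contributions can arise at this order: two photons of opposite helicity, and one photon at one loop. We write $\delta_2=\delta_{RR}+\delta_{RV}$. Both integrands are non-negative, so cuts can only lower them. We set $s=1$.

### Two real photons

Take photon 3 with positive helicity and reference momentum $p_1$, and photon 4 with negative helicity and reference momentum $p_2$. Three of the six diagrams survive. In the normalization where the Born current is $\langle1|\gamma^\mu|2]$, with $|J|^2=2$, they give, up to a phase,

$$
J^\mu=\frac{2e^2}{\langle13\rangle[42]}\Big(c_1\langle A|\gamma^\mu|2]+c_2\langle B|\gamma^\mu|D]+c_3\langle1|\gamma^\mu|E]\Big).\tag{19}
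$$

With momenta contracted with Dirac matrices, the spinors are

$$
\langle A|=[3|(p_1+p_4),\quad\langle B|=[2|(p_1+p_4),\quad|D]=(p_2+p_3)|1\rangle,\quad|E]=(p_2+p_3)|4\rangle ,
$$

and the coefficients are

$$
c_1=\frac{[24]\langle41\rangle}{[41]\,s_{134}},\qquad c_2=-\frac1{[41]\langle23\rangle},\qquad c_3=\frac{[23]\langle31\rangle}{\langle23\rangle\,s_{234}} .
$$

By (9), only the cross terms contribute to $J\cdot J$. The Schouten identity gives

$$
\begin{aligned}
c_1c_2\langle AB\rangle[D2]&=-c_1c_2\,s_{14}[32]^2\langle31\rangle=-N/s_{134},\\
c_1c_3\langle A1\rangle[E2]&=-c_1c_3\,s_{34}\langle41\rangle[32]=N s_{34}/(s_{134}s_{234}),\\
c_2c_3\langle B1\rangle[ED]&=-c_2c_3\,s_{23}[24]\langle41\rangle^2=-N/s_{234},
\end{aligned}
$$

where $N=[24]\langle31\rangle\langle14\rangle^2[23]^2/([41]\langle23\rangle)$. Adding them, we obtain

$$
|J\cdot J|=16e^4\sqrt{\frac{s_{14}s_{23}}{s_{13}s_{24}}}\;\frac{s_{134}+s_{234}-s_{34}}{s_{134}\,s_{234}} .\tag{20}
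$$

The other helicity assignment gives the same integral and cancels the symmetry factor $1/2$.

Put $X=s_{134}$, $Y=s_{234}$ and $M^2=s_{34}$. The four-body phase space, divided by the two-body one, is

$$
\frac{dX\,dY\,dM^2}{256\pi^4}\,\frac{d\Omega}{4\pi},
$$

where $\Omega$ is the direction of photon 3 in the rest frame of the photon pair.

In that frame, let $\theta_i$ be the angle between photon 3 and lepton $i$. Let $\chi$ be the angle between the leptons, and put $\tau=\sin^2(\chi/2)$. The square root in (20) equals $\cot(\theta_1/2)\tan(\theta_2/2)$. Denote its average over $\Omega$ by $f(\tau)$. Then

$$
\delta_{RR}=\frac12\int dX\,dY\,dM^2\;\frac{X+Y-M^2}{XY}\,f(\tau).\tag{21}
$$

Write the lepton energies in the same frame as $M\omega_i/2$, with $0<\omega_i<\infty$. Then

$$
X=M^2(1+\omega_1),\qquad Y=M^2(1+\omega_2),\qquad M^{-2}=1+\omega_1+\omega_2+\omega_1\omega_2\tau ,
$$

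and $dX\,dY\,dM^2=M^8\omega_1\omega_2\,d\omega_1d\omega_2d\tau$. With $r_i=\omega_i/(1+\omega_i)$, equation (21) becomes

$$
\delta_{RR}=\frac12\int_0^1H(\tau)f(\tau)\,d\tau,\qquad
H(\tau)=\int_0^1\!\!\int_0^1\frac{r_1r_2(1-r_1r_2)}{[1-r_1r_2(1-\tau)]^3}\,dr_1dr_2 .\tag{22}
$$

The function $H$ is decreasing, and

$$
\int_0^1H\,d\tau=\frac12\int_0^1\!\!\int_0^1\left[\frac1{1-r_1r_2}-(1-r_1r_2)\right]dr_1dr_2=\frac{\pi^2}{12}-\frac38 .
$$

The function $f$ satisfies $f(0)=1$ and is non-decreasing. To see the latter, write $\cot(\theta_1/2)$ as a positive superposition of indicator functions of spherical caps centred on lepton 1. Write $\tan(\theta_2/2)$ in the same way, with caps centred opposite to lepton 2. The distance between the centres is $\pi-\chi$, so every overlap is non-decreasing in $\chi$.

Integrating uniformly over $\tau$ makes the two lepton directions independent. Each factor has spherical average $\pi/2$, so $\int_0^1f\,d\tau=\pi^2/4$.

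Chebyshev's inequality for oppositely ordered functions gives $\int Hf\le\int H\int f$. Together with $f\ge1$, this yields

$$
\frac12\left(\frac{\pi^2}{12}-\frac38\right)\le\delta_{RR}\le\frac{\pi^2}8\left(\frac{\pi^2}{12}-\frac38\right).\tag{23}
$$

### One photon at one loop

Contract the current with the null polarization vector $\langle\lambda|\gamma^\mu Q|\lambda\rangle$. The result is a quadratic form $q(\lambda)$. In an orthonormal spinor basis of the rest frame, $|J|^2$ and $|J\cdot J|$ are the same multiple of $|q_{11}|^2+2|q_{12}|^2+|q_{22}|^2$ and of $2|\det q|$, respectively.

We take the one-loop amplitude [17] from Appendix IV of [16]. The photonic correction is the primitive amplitude $A_5(1_q^+,2_{\bar q}^-,3^+)$ given there, whose functions $V$ and $F$ enter with the factor $\alpha/2\pi$. We interchange its labels 1 and 2, and identify its spinor 4 with $\lambda$. With $x=s_{12}$, $y=s_{23}$, $z=s_{13}$ and $x+y+z=1$, it has the form

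$$
q(\lambda)=\frac{\langle1\lambda\rangle^2}{\langle13\rangle\langle32\rangle}+\frac\alpha{2\pi}\left[\langle1\lambda\rangle\langle\nu\lambda\rangle\pm\frac{\langle13\rangle\langle2\lambda\rangle^2}{\langle23\rangle^3}\,G\right].\tag{24}
$$

The spinor $\nu$ collects all terms containing the factor $\langle1\lambda\rangle$, including $F^{cc}$ and all infrared poles. Neither $\nu$ nor the sign will be needed. Setting $|\lambda\rangle=|1\rangle$ in the remaining part $F^{sc}$ gives

$$
G=\mathrm{Ls}+\frac yzL_0(1/z)+\frac yxL_0(1/x)-\frac{y^2}{2z^2}L_1(1/z)-\frac{y^2}{x^2}L_1(1/x)-\frac{y^2(x+2z)}{2xz},
$$

where

$$
\mathrm{Ls}=\mathrm{Li}_2(1-x)+\mathrm{Li}_2(1-z)+\ln x\ln z-\frac{\pi^2}6,\qquad L_0(r)=\frac{\ln r}{1-r},\qquad L_1(r)=\frac{L_0(r)+1}{1-r}.
$$

Introduce

$$
l(x)=-\frac{\ln x}{1-x},\qquad g(x)=\frac{l(x)-1}{1-x}=\int_0^1\frac{r\,dr}{1-r+rx}.
$$

Then $G=G_0-\frac12y^2g(x)$, with

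$$
G_0=\mathrm{Ls}-y\,[l(x)+l(z)]-\frac{y^2}2\,[g(x)+g(z)].\tag{25}
$$

The tree term of (24) has squared norm $(1-y)^2/(yz)$. The rate for this helicity, relative to the Born rate, is that norm times $(\alpha/2\pi)\,dy\,dz$.

The term containing $\nu$ does not contribute to $\det q$ at order $\alpha$, so $2|\det q|=(\alpha/\pi)\,x|G|/y^2$. The other photon helicity follows from $y\leftrightarrow z$. Hence

$$
\delta_{RV}=\int dy\,dz\;\frac{x\,|G|}{y^2}.\tag{26}
$$

Euler's reflection formula gives $G_0=0$ at $y=0$. Differentiate (25) at fixed $z$, using $\partial_y\mathrm{Ls}=l(x)-(\ln z)/x$ and $l'(x)=g(x)-1/x$. The result is

$$
\partial_yG_0=y^2\left[\frac{g(z)}x+\frac{g'(x)}2\right].
$$

The integral representation of $g$ shows that $g\ge1/2$ and $-1/x\le g'(x)\le0$. Therefore

$$
0\le\partial_yG_0\le\frac{y^2g(z)}x,\qquad |G|\le G_0+\tfrac12y^2g(x).
$$

For the first term, write $G_0$ as the integral of its derivative and exchange the integrations. Substituting $y=(1-z)r$, we find

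$$
\int dy\,dz\,\frac{xG_0}{y^2}\le\int_0^1(1-z)^2g(z)\,dz\int_0^1\left[r+\frac{r^2\ln r}{1-r}\right]dr=\frac12\left(\frac74-\frac{\pi^2}6\right).
$$

The second term gives

$$
\frac12\int_0^1x(1-x)g(x)\,dx=\frac{\pi^2}{12}-\frac34 .
$$

The sum is $1/8$, so $0\le\delta_{RV}\le1/8$. With (23), this proves (18). The bound on the error follows from Result 1, statement (i) of Section 2, and $0.68/\pi<0.22$. ∎

## 7. Summary

The first-order weight of [2] requires the Born couplings and the beam directions. We have shown that, for transverse production, the couplings can be dropped at all orders. The beams can be dropped as well, for any polarization, with a second-order error of at most about one part in a million.

| Method | Needs couplings | Needs beam axis | Accuracy |
|---|---|---|---|
| Standard PHOTOS [2] | no | no | first-order error near $10^{-3}$ |
| PHOTOS with NLO weight [2] | yes | yes | exact at first order |
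| Kleiss [5] | no | no | exact at first order |
| Algorithm A | no | no | exact at first order; second-order error below $1.2\times10^{-6}$ |
| Algorithm B, transverse production | no | yes | exact through second order; exact to all orders for mirror-symmetric observables |

Both algorithms take as input a generator of unpolarized decays and its helicity currents, and they inherit its accuracy. The last two rows assume that this input is exact to the stated order. What they remove is the need for that generator to know how the boson was produced.

Result 3 concerns the second-order photonic term for massless leptons. We have not bounded its higher-order corrections, lepton-mass effects or pair emission, and we do not claim that its constant is optimal. Initial–final interference lies outside the factorized formula (1). No numerical implementation is reported here.
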